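\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\tK}{\widetilde{\cK}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\an}{\mathrm{an}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\CC}{CC}
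\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

\title[Differential forms and Chern classes]{Differential forms and Chern classes
of quasi-homogeneous schemes and subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the Chern--Schwartz--MacPherson class of a locally
quasi-homogeneous scheme in terms of its sheaves of K\"ahler differentials. It
extends the relation with logarithmic forms that Aluffi proved for free hyperplane
arrangements and conjectured for locally quasi-homogeneous free divisors, and that
Liao later established. Here the scheme may have any codimension and need not be
reduced, and there is no freeness assumption.

The formula comes from an identity of cycles in the cotangent bundle. For holonomic
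schemes we determine exactly when this identity holds, and we compute the error when
it does not.

We also extend the Solomon--Terao formula from hyperplanes to arbitrary subspace
arrangements, in characteristic zero or above an explicit bound. The extension has
counterexamples in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
This paper concerns the extent to which ordinary differential forms determine the
Chern class of a singular space.

Let $V$ be a nonsingular complex variety of dimension $n$, and let $X\subseteq V$ be
a closed subscheme, with ideal sheaf $\cI$. We write $\csm$ for the
Chern--Schwartz--MacPherson (CSM) class. Using work of Musta\c{t}\u{a} and Schenck
\cite{MS}, Aluffi proved that
\begin{equation*}\tag{$\dagger$}
\csm(V\smallsetminus X)=c(\Omega^1_V(\log X)^\vee)\cap[V]
\end{equation*}
when $X$ is a free hyperplane arrangement in projective space (\cite{Al13},
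Theorem~1.3). He conjectured $(\dagger)$ for all locally quasi-homogeneous free
divisors. We show that, once $(\dagger)$ is written in terms of forms of all degrees,
the words `free' and `divisor' can both be removed from this statement.

We call $X$ {\em locally quasi-homogeneous\/} if at each of its points there are
analytic coordinates on $V$, centered at the point, in which $\cI$ is generated by
polynomials homogeneous for a common system of positive integer weights. Examples
include unions of linear subspaces, normal toric varieties, varieties with quotient
singularities, generic determinantal varieties, and Schubert varieties.

Let $\cK_X^\bullet\subseteq\Omega_V^\bullet$ be the ideal generated by $\cI$ and
$d\cI$, so that $\Omega^p_V/\cK^p_X$ is the sheaf $\Omega^p_X$ of K\"ahler $p$-forms.
If $X$ is reduced, let $\tK_X^\bullet$ be the ideal of forms that pull back to zero on
the nonsingular part of $X$. We denote by $\tau_j$ the $j$-dimensional part of the
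Riemann--Roch transformation from coherent sheaves to the rational Chow group
(\cite{Fu}, \S18.3).

\begin{theorem}\label{mainintro}
Let $X\subseteq V$ be a locally quasi-homogeneous subscheme. Then for all~$j$
\begin{align*}
\csm(X)_j&=\sum_{p\ge j}(-1)^{p-j}\binom pj\,\tau_j(\Omega^p_X)
&&\text{in }A_j(X)_\Qbb\quad,\\
\csm(V\smallsetminus X)_j&=\sum_{p\ge j}(-1)^{p-j}\binom pj\,\tau_j(\cK^p_X)
&&\text{in }A_j(V)_\Qbb\quad.
\end{align*}
If $X$ is reduced, the same formulas hold with $\Omega^p_V/\tK^p_X$ and $\tK^p_X$ in
place of $\Omega^p_X$ and~$\cK^p_X$.
\end{theorem}

We prove an integral version, in the Grothendieck group of coherent sheaves
(Theorem~\ref{main}). For a reduced divisor $\tK^p_X=\Omega^p_V(\log X)(-X)$, and if
the divisor is free the second formula becomes $(\dagger)$; see \S\ref{free}.

Aluffi's conjecture was proved by Liao \cite{Li2}, more generally for free divisors
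with Jacobian ideal of linear type. See also \cite{Al12}, and the treatment of
holonomic strongly Euler homogeneous free divisors by Liao and Zhang \cite{LZ}.
Correction terms for some non-free hyperplane arrangements are given in \cite{DS} and
\cite{Ph}. All these results concern divisors. In arbitrary codimension, Aluffi
\cite{Al19}, \cite{Al26} has formulas of a different kind, based on the Segre class of
an auxiliary scheme in a projective bundle.

The closest general statement is due to Brasselet, Sch\"urmann, and Yokura
\cite{BSY}: the first formula holds for every variety if the sheaves $\Omega^p_X$ are
replaced by the graded pieces of the Du~Bois complex, which are constructed by
resolving singularities. This does not give Theorem~\ref{mainintro}, because the
replacement changes the classes of the sheaves, already for plane curves and free
arrangements \cite{Li3}.

\subsection{}
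Theorem~\ref{mainintro} follows from a statement about cycles. Pull
$\Omega_X^\bullet$ back to $T^*V$, and make it a complex by multiplication with the
tautological $1$-form $\xi=\sum\xi_i\,dx_i$. If the cohomology sheaves have dimension
at most $n$, let $Z(\Omega_X^\bullet)$ be the alternating sum of their
$n$-dimensional cycles.

A vector field is {\em logarithmic\/} if it preserves $\cI$. Extending the
terminology of \cite{KSa}, we call $X$ {\em holonomic\/} if the set
$L_X\subseteq T^*V$ of covectors annihilating all logarithmic vector fields has
dimension $n$. Schemes with isolated singularities are holonomic, and so are locally
quasi-homogeneous schemes (Lemma~\ref{qhhol}). We write $\CC$ for the characteristic
cycle of a constructible function, and $c_*$ for MacPherson's transformation.

\begin{theorem}\label{holintro}
Let $X$ be holonomic. Then the cycle $Z(\Omega^\bullet_X)$ is defined, the function
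\[
e(x)=\sum_p(-1)^p\dim H^p(\Omega^{\bullet,\an}_{X,x},d)
\]
is finite and constructible, and $Z(\Omega^\bullet_X)=\CC(e)$. Thus
$Z(\Omega_X^\bullet)=\CC(\one_X)$ if and only if $e=\one_X$. Moreover,
\[
\sum_{p\ge j}(-1)^{p-j}\binom pj\,\tau_j(\Omega^p_X)=\csm(X)_j+c_*(e-\one_X)_j\quad.
\]
\end{theorem}

Theorem~\ref{mainintro} does not extend to all schemes. It can fail for holonomic
schemes (Example~\ref{curve}), and it can fail for non-holonomic schemes on which the
Poincar\'e lemma holds (Example~\ref{moduli}).

\subsection{}
Theorem~1.2 of \cite{Al13} reads the CSM class of the complement of a hyperplane
arrangement from its characteristic polynomial. Differential forms supply a
polynomial with the same role for every locally quasi-homogeneous projective scheme.
Let $K^\bullet$ be a homogeneous ideal in the algebra of polynomial differential
forms. Grade each $K^p$ by the degree of the coefficients, and put
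\[
\Psi_K(u,t)=\sum_p\Hilb(K^p;u)\,\big(t(1-u)-1\big)^p\quad.
\]

\begin{corol}\label{hilbintro}
Let $I\subsetneq\Cbb[x_0,\dots,x_n]$ be a homogeneous ideal defining a locally
quasi-homogeneous subscheme $X\subseteq\Pbb^n$, and let $K=(I,dI)$. Then
$\Psi_K(u,t)$ is a polynomial. If
$\csm(\Pbb^n\smallsetminus X)=\sum_jc_j[\Pbb^j]$, then
\[
\Psi_K(1,t+1)=t\sum_jc_jt^j\quad.
\]
\end{corol}

\subsection{}
For unions of linear subspaces we can work over any field $k$. Let $\cA$ be a finite
set of proper linear subspaces of $k^\ell$, of arbitrary dimensions, with
characteristic polynomial $\chi_\cA(t)$. Let $K(\cA)$ be the ideal of polynomial
forms that pull back to zero on each member of $\cA$, and write $\Psi_\cA$ for
$\Psi_{K(\cA)}$.

\begin{theorem}\label{arrintro}
Suppose that $\cA$ has $d$ members of codimension $\ge2$, and let $r$ be the largest
of their dimensions ($r=0$ if $d=0$).
\begin{itemize}
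\item $\Psi_\cA(u,t)$ is a polynomial. If the characteristic of $k$ is $0$ or at
least $d+r$, then
\[
\Psi_\cA(1,t)=\chi_\cA(t)\quad.
\]
\item Over every algebraically closed field of positive characteristic, this equality
fails for some arrangement of $2$-dimensional subspaces.
\end{itemize}
\end{theorem}

The case $d=0$ is the formula of Solomon and Terao (\cite{ST}; \cite{OT},
Theorem~4.136). Pol \cite{Po} studied an extension to equidimensional subspace
arrangements using different modules, those of multi-logarithmic forms and residues.
Her formula requires a condition on the residues, which she verifies for arrangements
of lines. In characteristic~$0$, Theorem~\ref{arrintro} has no condition on the
arrangement. We do not know whether the bound $d+r$ is optimal.

\section{Characteristic cycles}\label{cycles}

\subsection{}
The local Euler obstructions $\Eu_W$ of the subvarieties $W\subseteq V$ form a basis
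of the group of constructible functions \cite{Ma}. The characteristic cycle is the
injective homomorphism defined by
\[
\CC(\Eu_W)=(-1)^{\dim W}[T^*_WV]\quad,
\]
where $T^*_WV$ is the conormal space of $W$. If a coherent sheaf $\cH$ on $T^*V$ has
support of dimension $\le n$, we denote its $n$-dimensional cycle by $[\cH]_n$.

Let $\cD$ be the sheaf of differential operators on $V$. A coherent right
$\cD$-module $\cN$ is holonomic if the sheaf $\gr\cN$ associated with a good
filtration has dimension $\le n$. The cycle $[\gr\cN]_n$ is then independent of the
filtration. We use Kashiwara's constructibility and index theorems in the following
form (\cite{Ka}; see \cite{HTT}, \S4.6, where the index theorem is stated for the
solution complex, which is equivalent by duality).

\begin{theorem}[Kashiwara]\label{kash}
Let $\cN$ be a holonomic right $\cD$-module. Then
$\DR(\cN)=\cN^\an\otimes^L_{\cD^\an}\cO_V^\an$ has constructible cohomology. The
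characteristic cycle of the function $x\mapsto\chi(\DR(\cN)_x)$ is $[\gr\cN]_n$.
\end{theorem}

\subsection{}
By a {\em differential module\/} we mean a graded $\Omega^\bullet_V$-module
$\cM=\bigoplus_{p=0}^n\cM^p$, coherent over $\cO_V$, with a $\Cbb$-linear map $d$ of
degree $1$ such that
\[
d^2=0\quad,\quad d(\omega\wedge m)=d\omega\wedge m+(-1)^{\deg\omega}\omega\wedge dm\quad.
\]
Let $\pi:T^*V\to V$ be the projection, and let $\cH^p(\cM)$ be the cohomology sheaves
of the {\em Koszul complex\/} $(\pi^*\cM^\bullet,\xi\wedge-)$. We call $\cM$ {\em
holonomic\/} if all $\cH^p(\cM)$ have dimension $\le n$, and in this case we put
\[
Z(\cM)=\sum_p(-1)^p[\cH^p(\cM)]_n\quad.
\]
For K\"ahler differentials, the Koszul complex is a universal version of the complex
used by Ebeling, Gusein-Zade, and Seade to define the homological index of a $1$-form
at an isolated singularity \cite{EGS}.

\begin{theorem}\label{cyclethm}
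Let $\cM$ be a holonomic differential module. Then the complexes $(\cM^\an_x,d)$
have finite-dimensional cohomology, their Euler characteristics form a constructible
function $e_\cM$, and
\[
Z(\cM)=\CC(e_\cM)\quad.
\]
\end{theorem}

The proof combines M.~Saito's induced $\cD$-modules \cite{MSa} with a standard
comparison between a filtered complex and its associated graded complex
(cf.~\cite{La}, \cite{Gi}). Calder\'on-Moreno \cite{CM} used a related argument to
prove that the logarithmic de Rham complex of a holonomic free divisor is perverse.

\begin{proof}
Let $\cN^p=\cM^p\otimes_{\cO_V}\cD$, a coherent right $\cD$-module. In local
coordinates define
\[
\delta(m\otimes P)=dm\otimes P+\sum_i(dx_i\wedge m)\otimes\partial_iP\quad.
\]
This is independent of the coordinates. The Leibniz rule shows that
$\delta(fm\otimes P)=\delta(m\otimes fP)$ and that $\delta^2=0$. Since $\cD$ is flat
over $\cO_V$, a local free resolution of $\cM^p$ induces a free resolution of
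$\cN^p$, so $\DR(\cN^p)=\cM^{p,\an}$. As $\partial_i(1)=0$, the map induced by
$\delta$ is $d$. Thus
\[
\DR(\cN^\bullet)=(\cM^\an,d)\quad.
\]
By Theorem~\ref{kash} and the additivity of Euler characteristics, it suffices to
prove that the modules $H^p(\cN^\bullet)$ are holonomic and that
\begin{equation}\label{goal}
Z(\cM)=\sum_p(-1)^p[\gr H^p(\cN^\bullet)]_n\quad.
\end{equation}

These assertions are local, so assume that $V$ is affine. Let
$R=\bigoplus_i\cD_{\le i}z^i$ be the Rees ring of the order filtration. It is
Noetherian, with $R/zR=\cO(T^*V)$ and $R/(z-1)R=\cD$. The map $z\delta$ makes
$\cM^\bullet\otimes_{\cO_V}R$ a complex of finitely generated graded $R$-modules.
Multiplication by $z$ is injective on it, because $R/zR$ is flat over $\cO_V$. Modulo
$z$ it is the Koszul complex, and modulo $z-1$ it is $\cN^\bullet$.

Let $G^p$ be its cohomology, and let $T^p\subseteq G^p$ be the submodule of elements
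killed by a power of $z$. Reduction modulo $z-1$ is exact on graded modules, so
$G^p/T^p$ is the Rees module of a good filtration on $H^p(\cN^\bullet)$. We obtain
exact sequences
\begin{gather*}
0\to G^p/zG^p\to\cH^p(\cM)\to\ker(z|T^{p+1})\to0\quad,\\
0\to T^p/zT^p\to G^p/zG^p\to\gr H^p(\cN^\bullet)\to0\quad.
\end{gather*}
Since $\cM$ is holonomic, all their terms have dimension $\le n$. In particular
$H^p(\cN^\bullet)$ is holonomic.

The filtration of $T^p$ by the submodules $z^iT^p$ is finite, and its factors are
quotients of $T^p/zT^p$. Now $[\,\cdot\,]_n$ extends to an additive function on
$R$-modules having a finite filtration whose factors are finitely generated
$R/zR$-modules of dimension $\le n$: any two such filtrations have equivalent
refinements. Applying this to the kernel and cokernel of $z:T^p\to T^p$ gives
$[\ker(z|T^p)]_n=[T^p/zT^p]_n$. Hence
\[
[\cH^p(\cM)]_n=[\gr H^p(\cN^\bullet)]_n+[T^p/zT^p]_n+[T^{p+1}/zT^{p+1}]_n\quad.
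\]
The alternating sum of these equalities is \eqref{goal}.
\end{proof}

\section{Chern--Schwartz--MacPherson classes}\label{classes}

\subsection{}
MacPherson's transformation $c_*$ sends $\Eu_W$ to the Chern--Mather class of $W$,
and $\csm(U)=c_*(\one_U)$ (\cite{Ma}; \cite{Fu}, Example~19.1.7). We first recall how
to recover $c_*$ from the characteristic cycle.

Let $Y\subseteq V$ be a closed subscheme. Let $q:P=\Pbb(T^*V|_Y\oplus\cO_Y)\to Y$ be
the projective bundle of lines, and let $\zeta=c_1(\cO_P(1))$. A bar will denote the
closure in $P$ of a cycle on $T^*V|_Y$. The following lemma is well known
(cf.~\cite{Sab}, \cite{Gi}); we include a proof to fix the signs.

\begin{lemma}\label{shadow}
For every constructible function $\varphi$ supported on $Y$,
\[
\overline{\CC(\varphi)}=\sum_{j=0}^n(-\zeta)^j\cap q^*c_*(\varphi)_j\quad\text{in }A_nP\quad.
\]
\end{lemma}

\begin{proof}
We may assume $\varphi=\Eu_W$. Let $m=\dim W$, and let $\nu:W'\to W$ be the Nash
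blow-up, with tautological bundle $T'$. Then $c_*(\Eu_W)=\nu_*(c(T')\cap[W'])$. On
$P\times_YW'$, the zero scheme of the composition
$\cO(-1)\to T^*V\to T'^\vee$ is a projective subbundle of codimension $m$. It maps
birationally onto $\overline{T^*_WV}$, and its class is
\[
c_m(T'^\vee\otimes\cO(1))=(-1)^m\sum_j(-\zeta)^jc_{m-j}(T')\quad.
\]
Pushing forward to $P$ gives the statement.
\end{proof}

\subsection{}
Let $G_0(Y)$ be the Grothendieck group of coherent sheaves, and let $F_jG_0(Y)$ be
the subgroup generated by sheaves of dimension $\le j$. Sending $[W]$ to $[\cO_W]$
defines a surjection
\[
\phi:A_jY\to F_jG_0(Y)/F_{j-1}G_0(Y)\quad,
\]
compatible with proper push-forward and flat pull-back. For a line bundle $L$,
multiplication by $[L]-1$ lowers the filtration by one, and corresponds under $\phi$
to $c_1(L)$. Further, $\tau_j$ vanishes on $F_{j-1}$, and $\tau_j\circ\phi$ is the
natural map $A_jY\to A_j(Y)_\Qbb$. (See \cite{Fu}, Example~15.1.5 and Theorem~18.3.)

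If the terms of a differential module $\cM$ are $\cO_Y$-modules, define
\[
\gamma_j(\cM)=\sum_{p\ge j}(-1)^{p-j}\binom pj[\cM^p]\in G_0(Y)\quad.
\]
Equivalently, $\sum_p[\cM^p]y^p=\sum_j\gamma_j(\cM)(1+y)^j$.

\begin{theorem}\label{classthm}
If $\cM$ is holonomic, then $\gamma_j(\cM)\in F_jG_0(Y)$, and its class modulo
$F_{j-1}G_0(Y)$ is $\phi(c_*(e_\cM)_j)$. In particular,
\[
\tau_j(\gamma_j(\cM))=c_*(e_\cM)_j\quad\text{in }A_j(Y)_\Qbb\quad.
\]
\end{theorem}

\begin{proof}
The form $\xi$ extends to a section of $q^*\Omega^1_V\otimes\cO(1)$, so the Koszul
complex extends to a complex on $P$ with terms $q^*\cM^p\otimes\cO(p)$. On the
complement of the zero section in $T^*V|_Y\oplus\cO_Y$, this extension becomes the
flat pull-back of the Koszul complex from $T^*V|_Y$. Its cohomology sheaves are
therefore supported on the closures of the supports of the $\cH^p(\cM)$. Put
$w=[\cO(1)]-1$. It follows that
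\[
\sum_p(-1)^p[q^*\cM^p\otimes\cO(p)]=\sum_{j=0}^n(-w)^jq^*\gamma_j(\cM)
\]
lies in $F_nG_0(P)$, and that its class modulo $F_{n-1}$ is
$\phi(\overline{Z(\cM)})$.

Choose $g_j\in F_jG_0(Y)$ representing $\phi(c_*(e_\cM)_j)$, and let
$b_j=\gamma_j(\cM)-g_j$. By Theorem~\ref{cyclethm} and Lemma~\ref{shadow},
\begin{equation}\label{lower}
\sum_{j=0}^n(-w)^jq^*b_j\in F_{n-1}G_0(P)\quad.
\end{equation}
We must show that $b_j\in F_{j-1}$ for all $j$.

Suppose that $b_j\in F_{j+m}$ for all $j$, with $m\ge0$; this is true for $m=n$.
Choose $\beta_j\in A_{j+m}Y$ such that $\phi(\beta_j)$ is the class of $b_j$. By
\eqref{lower}, the class $\beta=\sum_j(-\zeta)^jq^*\beta_j\in A_{n+m}P$ lies in
$\ker\phi$. The kernel of $\phi$ is preserved by $q^*$, $q_*$, and $\zeta$. Also,
$q_*\zeta^iq^*$ is zero for $i<n$ and the identity for $i=n$. Thus
$\beta_n=\pm q_*\beta\in\ker\phi$. Removing the last term from $\beta$ and applying
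$q_*\zeta$ gives $\beta_{n-1}\in\ker\phi$, and so on. Therefore $b_j\in F_{j+m-1}$
for all $j$. Descending induction on $m$ completes the proof.
\end{proof}

\section{Quasi-homogeneous schemes}\label{qh}

\subsection{}
The sheaf $\Der(-\log X)$ of logarithmic vector fields is the kernel of the natural
map $T_V\to\mathscr{H}om(\cI,\cO_X)$. It is coherent, and its formation commutes with
passage to the analytic topology.

Call a coherent graded ideal $\cK\subseteq\Omega_V^\bullet$ {\em admissible\/} for
$X$ if $\cK^0=\cI$ and $\cK$ is stable under $d$ and under the contraction
$\iota_\theta$ with every logarithmic field $\theta$. The same stability properties
then hold for $\cK^\an$. The ideal $\cK_X$ is admissible, since
$\iota_\theta df=\theta(f)\in\cI$ for $f\in\cI$. If $X$ is reduced, then $\tK_X$ is
admissible, since logarithmic fields are tangent to the nonsingular part of $X$.

\begin{lemma}\label{homotopy}
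If $X$ is holonomic and $\cK$ is admissible, then $\cK$ and $\Omega^\bullet_V/\cK$
are holonomic differential modules.
\end{lemma}

\begin{proof}
For $\theta$ logarithmic, $\iota_\theta$ acts on the Koszul complex of either module,
and
\[
\iota_\theta(\xi\wedge m)+\xi\wedge\iota_\theta m=\xi(\theta)\,m\quad.
\]
So the functions $\xi(\theta)$ annihilate the cohomology, which is therefore
supported on $L_X$.
\end{proof}

Theorem~\ref{holintro} follows from this lemma and Theorems~\ref{cyclethm}
and~\ref{classthm}, applied to $\cM=\Omega_X^\bullet$ and $Y=X$.

\subsection{}
We need two consequences of quasi-homogeneity. The first is known for free divisors
\cite{CN}. The second is the Poincar\'e lemma for a contractible germ, which goes
back to Reiffen \cite{Re}.

\begin{lemma}\label{qhhol}
A locally quasi-homogeneous scheme is holonomic.
\end{lemma}

\begin{proof}
Let $S_j\subseteq V$ be the locally closed set where the values of the logarithmic
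fields span a space of dimension $j$. The fibers of $L_X$ over $S_j$ have dimension
$n-j$, so we must show that $\dim S_j\le j$. We may assume $j<n$, and then
$S_j\subseteq X$.

Suppose that $S_j$ is nonsingular of dimension $>j$ at a point $x$. The local flow of
an analytic logarithmic field preserves $\cI^\an$, hence it preserves $S_j$. So the
logarithmic fields are tangent to $S_j$. They are closed under brackets, and thus
span an involutive distribution of rank $j$ on $S_j$ near $x$. By the Frobenius
theorem, they all annihilate some nonconstant holomorphic germ $g$ on $(S_j,x)$.

The Euler field of a system of quasi-homogeneous coordinates at $x$ is logarithmic.
Its backward flow carries every point of a small polydisc toward $x$. Since $g$ is
constant along this flow, $g$ is constant, a contradiction.
\end{proof}

\begin{lemma}\label{poincare}
If $X$ is locally quasi-homogeneous and $\cK$ is admissible, then $(\cK^\an_x,d)$ is
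exact for all $x\in X$.
\end{lemma}

\begin{proof}
Let $\theta$ be the Euler field of a system of quasi-homogeneous coordinates at $x$.
The Lie derivative $L=d\iota_\theta+\iota_\theta d$ preserves $\cK_x^\an$ and is
homotopic to zero on it, so it suffices to show that $L$ is bijective on $\cK_x^\an$.

Expand $\omega\in\cK_x^{p,\an}$ into weighted homogeneous terms $\omega_m$, so that
$L\omega_m=m\omega_m$. Forms of weight $0$ are constant functions, and $\cK^0$
vanishes at $x$; thus $\omega_0=0$. This gives injectivity. The series
$\eta=\sum_{m>0}\omega_m/m$ converges, and $L\eta=\omega$. Modulo any power of the
maximal ideal, $\eta$ is obtained by applying a polynomial in $L$ to $\omega$. Hence
$\eta\in\cK_x^{p,\an}+\fm_x^N\Omega^{p,\an}_{V,x}$ for all $N$, and
$\eta\in\cK_x^{p,\an}$ by Krull's intersection theorem.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be locally quasi-homogeneous, and let $\cK$ be admissible for $X$. Then
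\[
Z(\Omega_V^\bullet/\cK)=\CC(\one_X)\quad,\quad Z(\cK)=\CC(\one_{V\smallsetminus X})\quad.
\]
The classes $\gamma_j(\Omega_V^\bullet/\cK)\in G_0(X)$ and $\gamma_j(\cK)\in G_0(V)$
lie in $F_j$. Modulo $F_{j-1}$ they equal $\phi(\csm(X)_j)$ and
$\phi(\csm(V\smallsetminus X)_j)$, respectively.
\end{theorem}

\begin{proof}
Both modules are holonomic, by Lemmas~\ref{homotopy} and~\ref{qhhol}. Away from $X$
we have $\cK=\Omega_V^\bullet$. Lemma~\ref{poincare} and the usual Poincar\'e lemma
give $e_\cK=\one_{V\smallsetminus X}$ and $e_{\Omega_V^\bullet/\cK}=\one_X$. Now
apply Theorems~\ref{cyclethm} and~\ref{classthm}.
\end{proof}

Applying $\tau_j$ gives Theorem~\ref{mainintro}. By Lemma~\ref{shadow} and the
projective bundle theorem, the equalities of cycles also determine the CSM classes in
the integral Chow groups.

\subsection{}
In projective space the classes $\gamma_j$ can be read from Hilbert series.

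\begin{proof}[Proof of Corollary~\ref{hilbintro}]
Define
\[
B(u,y)=(1-u)^{n+1}\sum_p\Hilb(K^p;u)\,u^py^p\in\Zbb[u,y]\quad.
\]
Say that a $p$-form with coefficients of degree $m-p$ has {\em total degree\/} $m$.
If $\iota$ is the contraction with the Euler field, then $d\iota+\iota d=m$ in total
degree $m$. So $(K,d)$ is exact in positive total degree, and it vanishes in total
degree $0$. Hence $B(u,-1)=0$, and we can write $B=(1+y)\,C$ with $C\in\Zbb[u,y]$.

We have $G_0(\Pbb^n)=\Zbb[u]/(1-u)^{n+1}$, where $u=[\cO(-1)]$. The subgroup $F_j$ is
the ideal generated by $[\cO_{\Pbb^j}]=(1-u)^{n-j}$. The coefficient of $y^p$ in $B$
is the class of the sheaf associated with $K^p(-p)$. Over $x_i\ne0$, the sections of
this sheaf are the forms $\alpha+\frac{dx_i}{x_i}\wedge\beta$ with
$\alpha\in\cK_X^p$, $\beta\in\cK_X^{p-1}$. Thus $\iota$ maps it onto $\cK_X^{p-1}$,
with kernel $\cK_X^p$. Canceling the factor $1+y$, we get
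\[
C=\sum_p[\cK_X^p]\,y^p=\sum_j\gamma_j(\cK_X)(1+y)^j\quad\text{in }G_0(\Pbb^n)[y]\quad.
\]
By Theorem~\ref{main},
\[
C\equiv\sum_jc_j(1-u)^{n-j}(1+y)^j\mod(1-u,1+y)^{n+1}\quad.
\]
Finally, $\Psi_K(u,t)$ is obtained from $(1+y)\,C/(1-u)^{n+1}$ by substituting
$1+y=(t-1)(1-u)/u$. It therefore has no pole along $u=1$, and its value there is
$\sum_jc_j(t-1)^{j+1}$. Since $\Psi_K\in\Zbb[u,t,(1-u)^{-1}]$ by definition, it is a
polynomial.
\end{proof}

\begin{example}
Let $I=(x_0^2,x_0x_1)$, which defines a line with an embedded point in $\Pbb^2$. The
modules of K\"ahler $0$-, $1$-, and $2$-forms of $\Cbb[x_0,x_1]/(x_0^2,x_0x_1)$ have
Hilbert series
\[
\frac1{1-u}+u\quad,\quad\frac1{1-u}+1+u\quad,\quad1\quad.
\]
The variable $x_2$ contributes a factor $t$, and we find
\[
\Psi_K(u,t)=t^3-t^2-t^2(t-1)(1-u)^2\quad.
\]
Thus $\Psi_K(1,t+1)=t(t+1)^2$. This gives $[\Pbb^2]+2[\Pbb^1]+[\Pbb^0]$, the CSM
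class of the complement of a line.
\qede
\end{example}

\section{Free divisors}\label{free}

\subsection{}
We explain how $(\dagger)$ is contained in these results. Let $X$ be a reduced
divisor with local equation $f$. A form $\omega$ lies in $\tK_X$ if and only if $f$
divides $df\wedge\omega$, that is, if and only if $\omega/f$ is logarithmic. So
$\tK^p_X=\Omega^p_V(\log X)(-X)$.

If $X$ is free, then $\cE=\Omega_V^1(\log X)$ is locally free, dual to
$\Der(-\log X)$, and $\Omega^p_V(\log X)=\Lambda^p\cE$ (\cite{KSa}). If
$a_1,\dots,a_n$ are the Chern roots of $\cE^\vee$, then
\[
\sum_p\ch(\Lambda^p\cE)\,y^p=\prod_i\big(1-e^{-a_i}+(1+y)e^{-a_i}\big)\quad.
\]
The coefficient of $(1+y)^j$ is $c_{n-j}(\cE^\vee)$ plus terms of higher codimension.
Therefore, for every free divisor,
\begin{equation}\label{freegamma}
\tau_j(\gamma_j(\tK_X))=c_{n-j}(\cE^\vee)\cap[V]\quad.
\end{equation}
With integer coefficients, we have the following.

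\begin{corol}
Let $X$ be a holonomic free divisor, and let $\cM$ be either $\tK_X$ or
$\Omega^\bullet_V(\log X)$. Then $c(\cE^\vee)\cap[V]=c_*(e_\cM)$ in $A_*V$.
\end{corol}

\begin{proof}
Take $Y=V$ in \S\ref{classes}. Up to a line bundle, the complex
$q^*\cM^p\otimes\cO(p)$ is the Koszul complex of the section of
$q^*\cE\otimes\cO(1)$ induced by $\xi$. This section vanishes on $\overline{L_X}$,
which has codimension $n$, so it is regular. The only cohomology is a line bundle on
the zero scheme, in degree $n$. Hence $\cM$ is holonomic and
\[
\overline{Z(\cM)}=(-1)^nc_n(q^*\cE\otimes\cO(1))\cap[P]
=\sum_j(-\zeta)^j\cap q^*\big(c_{n-j}(\cE^\vee)\cap[V]\big)\quad.
\]
The statement follows from Theorem~\ref{cyclethm}, Lemma~\ref{shadow}, and the
projective bundle theorem.
\end{proof}

With Lemmas~\ref{qhhol} and~\ref{poincare}, this recovers Aluffi's conjecture. It
also recovers $(\dagger)$ in the generality of \cite{Li2} and \cite{LZ}. Indeed, the
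free divisors considered there are holonomic and strongly Euler homogeneous, and for
such divisors the stalks of $\Omega^\bullet_V(\log X)^\an$ compute the cohomology of
the local complements of $X$ (\cite{NM}, Theorem~4.7). At a point of $X$ the local
complement fibers over a circle, so its Euler characteristic is $0$.

\subsection{}
The proof of Theorem~\ref{main} uses holonomicity and the Poincar\'e lemma. The next
two examples show that neither suffices alone.

\begin{example}\label{curve}
A reduced curve $X$ on a complete nonsingular surface is free and holonomic. By
\cite{Li1}, Corollary~3.2, the degree of
$c_2(\cE^\vee)\cap[V]-\csm(V\smallsetminus X)_0$ is the sum of the Milnor numbers of
$X$ minus the sum of its Tjurina numbers. By \eqref{freegamma}, the formula of
Theorem~\ref{mainintro} for $\tK_X$ fails as soon as the Milnor and Tjurina numbers
differ at one point.
\qede
\end{example}

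\begin{example}\label{moduli}
Let $X\subseteq\Pbb^3$ be defined by $xy(x+y)(xw+yz)=0$. This is a projective version
of the non-holonomic divisor of \cite{CM}. It consists of three planes $H_i$ and a
nonsingular quadric $Q$, all containing the line $\lambda:x=y=0$.

Away from $\lambda$ the divisor has normal crossings. At points of $\lambda$ the
proof of Lemma~\ref{poincare} applies with $\theta=x\partial_x+y\partial_y$, because
the weight-$0$ part of a form is its pull-back to $\lambda$, and this vanishes for
forms in $\tK_X$. So $\tK_X^\an$ is exact at every point of $X$.

Let $h$ be the hyperplane class. The divisor $X$ is the disjoint union of $Q$, with
CSM class $2h+4h^2+4h^3$, and the sets $H_i\smallsetminus Q$. Each of these is a
plane minus two lines, with class $h+h^2$. Therefore
\[
\csm(\Pbb^3\smallsetminus X)=1-h-h^2\quad.
\]

The singularity subscheme $\Sigma$ of $X$ has multiplicity $1$ along the three lines
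residual to $\lambda$ in $H_i\cap Q$. It has multiplicity $8$ along $\lambda$. To see
this, put $f=xy(x+y)(x+yz)$. The ring $\Cbb(z)[x,y]/(f_x,f_y)$ has length $9$ and top
degree~$4$, and $f$ vanishes in it. The quartic $f_z=xy^2(x+y)$ is nonzero in this
ring. Otherwise $f_z=\theta(f)$ for a linear vector field $\theta$ in $x,y$; this
field would be tangent to three distinct lines, hence a multiple of the Euler field,
and $f_z$ would be proportional to $f$. Thus the one-dimensional part of $\Sigma$ has
degree $11$. The exact sequence
\[
0\to\Der(-\log X)\to T_{\Pbb^3}\to\cO_X(X)\to\cO_\Sigma(X)\to0
\]
gives
\[
c(\Der(-\log X))\equiv\frac{(1+h)^4}{1+5h}\,(1-11h^2)\equiv1-h\mod h^3\quad.
\]
The reflexive sheaf $\Der(-\log X)$ is locally free outside a finite set, and
removing this set does not change $A_1$. So \eqref{freegamma} gives
$\tau_1(\gamma_1(\tK_X))=0$, whereas $\csm(\Pbb^3\smallsetminus X)_1=-[\Pbb^1]$.
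\qede
\end{example}

\section{Subspace arrangements}\label{arr}

\subsection{}
This section proves Theorem~\ref{arrintro}, and does not use $\cD$-modules. Hilbert
series are unchanged by field extension, so we assume that $k$ is algebraically
closed.

Let $E=k^\ell$. Let $L(\cA)$ be the set of intersections of members of $\cA$,
including the empty intersection $E$. For $F\in L(\cA)$, let $\cA_F$ consist of the
members containing $F$. The M\"obius function is determined by $\mu(E)=1$ and
$\sum_{F\supseteq G}\mu(F)=0$ for $G\ne E$, and
\[
\chi_\cA(t)=\sum_{F\in L(\cA)}\mu(F)\,t^{\dim F}\quad.
\]

We follow the strategy of \cite{ST}: the coefficients of $\Psi_\cA(1,t)$ are sums of
local terms, and these satisfy the recursion defining $\mu$. Our local terms are the
multiplicities of the cycle considered in \S\ref{cycles}. For a related use of
bigraded Hilbert series, in the case of tame hyperplane arrangements, see \cite{DGS}.

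\begin{lemma}\label{local}
$\Psi_\cA(u,t)$ is a polynomial, and
\[
\Psi_\cA(1,t)=\sum_{F\in L(\cA)}a_F\,t^{\dim F}\quad,
\]
where the integer $a_F$ depends only on $\cA_F$.
\end{lemma}

\begin{proof}
Consider the complex $K^\bullet(\cA)\otimes k[\xi_1,\dots,\xi_\ell]$ on $E\times E^*$,
with differential $\sum\xi_i\,dx_i\wedge-$. Bigrade its $p$-th term by the degree in
$x$ and the degree in $\xi$ minus $p$. The differential preserves this bigrading.

Let $x\in E$, and let $F$ be the smallest element of $L(\cA)$ containing $x$. Near $x$
we have $K(\cA)=K(\cA_F)$, and this ideal is stable under contraction with every
constant vector field in $F$. As in Lemma~\ref{homotopy}, it follows that the
cohomology modules $H^p$ are supported on the union of the $\ell$-dimensional spaces
$F\times F^\perp$. Define $a_F$ by
\[
\sum_p(-1)^p[H^p]_\ell=\sum_F(-1)^{\dim F}a_F\,[F\times F^\perp]\quad.
\]
It is computed over the generic point of $F$, so it depends only on $\cA_F$.

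Each $H^p$ has a finite filtration by bigraded submodules in which every factor is a
module over the polynomial ring $k[F\times F^\perp]$, for some $F$. The Hilbert series
of such a factor is a Laurent polynomial in $u,z$ divided by
$(1-u)^{\dim F}(1-z)^{\ell-\dim F}$, and the value of the numerator at $(1,1)$ is the
rank of the factor. Taking the alternating sum and multiplying by $(1-z)^\ell$ gives
\[
\sum_p\Hilb(K^p(\cA);u)\left(-\frac1z\right)^p
=\sum_FP_F(u,z)\left(\frac{1-z}{1-u}\right)^{\dim F}\quad,
\]
with Laurent polynomials $P_F$ satisfying $P_F(1,1)=(-1)^{\dim F}a_F$.

Substitute $z=1/(1-t(1-u))$. The left side becomes $\Psi_\cA(u,t)$, and
$(1-z)/(1-u)$ becomes $-tz$. So $\Psi_\cA$ has no pole along $u=1$, hence is a
polynomial, and its value at $u=1$ is as stated.
\end{proof}

\subsection{}
Let $Q^p(\cA)=\Omega^p_E/K^p(\cA)\subseteq\bigoplus_{W\in\cA}\Omega^p_W$, graded by
the degree of the coefficients. In positive characteristic we will need to bound its
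Castelnuovo--Mumford regularity. The argument is an instance of the approximation
method of Derksen and Sidman \cite{DeS}.

\begin{lemma}\label{regular}
If $\cA$ has $N\ge1$ members, then $\reg Q^p(\cA)\le N-1$ for all $p$.
\end{lemma}

\begin{proof}
We first prove the following. Let $M$ be a finitely generated graded module over a
polynomial ring, generated in degree $0$. Suppose given graded surjections $M\to M_i$
whose kernels are killed by ideals $I_i$ with $\sum I_i=\fm$, the irrelevant ideal.
If $s\ge0$ and $\reg M_i<s$ for all $i$, then $\reg M\le s$.

We use induction on the number of variables, the case of no variables being clear.
For a general linear form $h$,
\[
\reg M=\max(\reg M/hM,\ \reg H^0_\fm(M))\quad,
\]
and likewise for each $M_i$ (\cite{Ei}, Proposition~20.20). The hypotheses therefore
pass to the maps $M/hM\to M_i/hM_i$, and $\reg M/hM\le s$. Let $v\in H^0_\fm(M)$ have
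degree $>s$. Its image in $M/hM$ is zero, so $v=hv'$. Since $h$ is a nonzerodivisor
on $M/H^0_\fm(M)$, we have $v'\in H^0_\fm(M)$. As $\deg v'\ge s>\reg M_i$, the
element $v'$ maps to zero in every $M_i$. Then $\fm v'=0$, and $v=0$. This proves the
assertion.

The lemma follows by induction on $N$; the case $N=1$ is clear. Let $G$ be the
intersection of the members of $\cA$. Then $\cA$ is the product of $G$ with an
arrangement $\cA'$ in a complementary subspace, and
$Q^p(\cA)=\bigoplus_iQ^{p-i}(\cA')\otimes_k\Omega^i_G$. So we may assume $G=0$, which
means that the ideals $I_W$ of the members generate $\fm$. The kernel of
$Q^p(\cA)\to Q^p(\cA\smallsetminus\{W\})$ is killed by $I_W$, and the assertion
applies with $s=N-1$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{arrintro}]
For the empty arrangement $\Psi=t^\ell$, so $a_E=1$. For $G\in L(\cA)$,
Lemma~\ref{local} gives
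\[
\sum_{F\supseteq G}a_F=\Psi_{\cA_G}(1,1)\quad.
\]
The hypothesis on the characteristic passes to subarrangements. To prove
$a_F=\mu(F)$, it therefore suffices to show that $\Psi_\cA(u,1)=0$ whenever $\cA$ is
nonempty and satisfies this hypothesis. We have
\begin{equation}\label{eps}
\Psi_\cA(u,1)=\sum_{m\ge0}\epsilon_mu^m\quad,\quad
\epsilon_m=\sum_p(-1)^p\dim K^p(\cA)_{m-p}\quad.
\end{equation}
Thus $\epsilon_m$ is the Euler characteristic of $(K(\cA),\iota)$ in total degree
$m$, where $\iota$ is the contraction with the Euler field. Since $\cA$ is nonempty,
$\epsilon_0=0$. Since $d\iota+\iota d=m$ in total degree $m$, we have $\epsilon_m=0$
whenever $m\ne0$ in $k$. This settles characteristic~$0$.

Suppose next that $\cA$ contains a hyperplane $\alpha=0$. Each $\omega\in K(\cA)$ can
be written $\alpha\eta+d\alpha\wedge\eta'$, so that
$\frac{d\alpha}\alpha\wedge\omega=d\alpha\wedge\eta$. This form pulls back to zero on
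the members contained in the hyperplane. It also does so on the other members,
because its product with $\alpha$ does. So $\frac{d\alpha}\alpha\wedge-$ preserves
$K(\cA)$. It is a contracting homotopy for $\iota$, and all $\epsilon_m$ vanish.

In the remaining case $\cA$ has $d$ members, of dimension $\le r$. The complex
$(\Omega_E^\bullet,\iota)$ is exact in positive total degree, so for $m>0$
\begin{equation}\label{epsQ}
\epsilon_m=-\sum_{p=0}^r(-1)^p\dim Q^p(\cA)_{m-p}\quad.
\end{equation}
By Lemma~\ref{regular}, the Hilbert function of $Q^p(\cA)$ is polynomial in degrees
$\ge d$. Hence $\epsilon_m$ is a polynomial in $m$ for $m\ge d+r$. This polynomial
has infinitely many zeros, so it is zero. Finally, the integers $0<m<d+r$ are nonzero
in $k$ by hypothesis, so $\epsilon_m=0$ for them as well.
\end{proof}

\begin{example}
Let $\cA$ consist of $N\ge1$ lines in $k^\ell$, $\ell\ge2$, and let $H(u)$ be the
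Hilbert series of their union. Contraction identifies $Q^1(\cA)$ with the
positive-degree part of $Q^0(\cA)$, shifted by one. Therefore
\[
\Psi_\cA(u,t)=t^\ell-1-(t-1)\,\frac{(1-u)(H(u)-1)}u\quad.
\]
This depends on the position of the lines. Its value at $u=1$ is
$t^\ell-Nt+N-1=\chi_\cA(t)$.
\qede
\end{example}

\subsection{}
It remains to prove the second part of Theorem~\ref{arrintro}. Since $\chi_\cA(1)=0$
for every nonempty arrangement, this follows from the next statement.

\begin{prop}
Let $k$ be algebraically closed of characteristic $\kappa>0$. There is a nonempty
arrangement $\cA$ of $2$-dimensional subspaces of $k^{\kappa^2}$ with
$\Psi_\cA(1,1)>0$.
\end{prop}

\begin{proof}
Let $E$ be the space of $\kappa\times\kappa$ matrices, $f$ the determinant, and $D$
the hypersurface $f=0$. Recall that $D$ is irreducible and normal, and that its
nonsingular part $D^\circ$ consists of the matrices of rank $\kappa-1$. The $1$-forms
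of total degree $\kappa$ form a finite-dimensional space. We can therefore choose a
finite nonempty set $\cA$ of $2$-dimensional subspaces contained in $D$, such that
every $\omega\in K^1(\cA)$ of total degree $\kappa$ pulls back to zero on {\em all\/}
$2$-dimensional subspaces contained in $D$.

We claim that $\iota\omega=0$ for every such $\omega$. Let $A\in D^\circ$. In suitable
bases, the last row and the last column of $A$ vanish. The matrices with zero last
row form a linear space of dimension $\ge2$ through $A$ and contained in $D$, and so
do the matrices with zero last column. The covector $\omega_A$ vanishes on both
spaces, and their sum is $\ker df_A$. Thus $\omega_A=g(A)\,df_A$ for a regular
function $g$ on $D^\circ$, invariant under scaling. By normality $g$ extends to the
cone $D$, so it is constant. The coefficients of $\omega-g\,df$ have degree
$\kappa-1$ and vanish on $D$, hence they are zero. Therefore
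$\iota\omega=g\kappa f=0$, as claimed.

Now consider, in total degree $m>0$, the complex
\[
Q^2(\cA)\xrightarrow{\ \iota\ }Q^1(\cA)\xrightarrow{\ \iota\ }Q^0(\cA)\quad.
\]
The second map is surjective. The first is injective, because $\iota$ is injective on
the $2$-forms of a plane. The identity \eqref{epsQ} holds in every characteristic,
and shows that $\epsilon_m$ is the dimension of the homology in the middle. In
particular $\epsilon_m\ge0$.

Choose a $1$-form $\eta$ of total degree $\kappa$ with $\iota\eta=f$. Since
$f\in K^0(\cA)$, the class of $\eta$ in $Q^1(\cA)$ is a cycle. If it were a boundary,
some form $\omega=\eta-\iota\eta'$ of total degree $\kappa$ would lie in $K^1(\cA)$
and satisfy $\iota\omega=f$, contrary to the claim. Thus $\epsilon_\kappa>0$, and
$\Psi_\cA(1,1)=\sum_m\epsilon_m>0$ by \eqref{eps}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al12} P.~Aluffi, {\em Chern classes of free hypersurface arrangements},
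J. Singul. 5 (2012), 19--32.

\bibitem{Al13} P.~Aluffi, {\em Grothendieck classes and Chern classes of hyperplane
arrangements}, Int. Math. Res. Not. (2013), 1873--1900; arXiv:1103.2777.

\bibitem{Al19} P.~Aluffi, {\em The Chern--Schwartz--MacPherson class of an embeddable
scheme}, Forum Math. Sigma 7 (2019), e30.

\bibitem{Al26} P.~Aluffi, {\em The characteristic cycle of an embedded scheme},
arXiv:2612.49774.

\bibitem{BSY} J.-P.~Brasselet, J.~Sch\"urmann, S.~Yokura, {\em Hirzebruch classes and
motivic Chern classes for singular spaces}, J. Topol. Anal. 2 (2010), 1--55.

\bibitem{CM} F.~J.~Calder\'on-Moreno, {\em Logarithmic differential operators and
logarithmic de Rham complexes relative to a free divisor}, Ann. Sci. \'Ecole Norm.
Sup. 32 (1999), 701--714.

\bibitem{CN} F.~J.~Calder\'on-Moreno, L.~Narv\'aez Macarro, {\em Locally
quasi-homogeneous free divisors are Koszul free}, Proc. Steklov Inst. Math. 238 (2002).

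\bibitem{DGS} G.~Denham, M.~Garrousian, M.~Schulze, {\em A geometric
deletion-restriction formula}, Adv. Math. 230 (2012); arXiv:1110.2799.

\bibitem{DS} G.~Denham, M.~Schulze, {\em Complexes, duality and Chern classes of
logarithmic forms along hyperplane arrangements}, Adv. Stud. Pure Math. 62 (2012),
27--57.

\bibitem{DeS} H.~Derksen, J.~Sidman, {\em Castelnuovo--Mumford regularity by
approximation}, Adv. Math. 188 (2004), 104--123.

\bibitem{EGS} W.~Ebeling, S.~M.~Gusein-Zade, J.~Seade, {\em Homological index for
1-forms and a Milnor number for isolated singularities}, Internat. J. Math. 15
(2004); arXiv:math/0307239.

\bibitem{Ei} D.~Eisenbud, {\em Commutative algebra with a view toward algebraic
geometry}, Springer, 1995.

\bibitem{Fu} W.~Fulton, {\em Intersection theory}, Springer, 1984.

\bibitem{Gi} V.~Ginzburg, {\em Characteristic varieties and vanishing cycles},
Invent. Math. 84 (1986), 327--402.

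\bibitem{HTT} R.~Hotta, K.~Takeuchi, T.~Tanisaki, {\em $D$-modules, perverse sheaves,
and representation theory}, Birkh\"auser, 2008.

\bibitem{Ka} M.~Kashiwara, {\em Index theorem for a maximally overdetermined system
of linear differential equations}, Proc. Japan Acad. 49 (1973), 803--804.

\bibitem{La} G.~Laumon, {\em Sur la cat\'egorie d\'eriv\'ee des $\cD$-modules
filtr\'es}, Lecture Notes in Math. 1016, Springer, 1983, 151--237.

\bibitem{Li1} X.~Liao, {\em Chern classes of logarithmic vector fields}, J. Singul. 5
(2012); arXiv:1201.6110.

\bibitem{Li2} X.~Liao, {\em Chern classes of logarithmic derivations for free
divisors with Jacobian ideal of linear type}, arXiv:1210.6079.

\bibitem{Li3} X.~Liao, {\em K-theoretic defect in Chern class identity for a free
divisor}, arXiv:1612.07810.

\bibitem{LZ} X.~Liao, X.~Zhang, {\em Logarithmic versions of Ginzburg's sharp
operation for free divisors}, arXiv:2505.24236.

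\bibitem{Ma} R.~MacPherson, {\em Chern classes for singular algebraic varieties},
Ann. of Math. 100 (1974), 423--432.

\bibitem{MS} M.~Musta\c{t}\u{a}, H.~Schenck, {\em The module of logarithmic $p$-forms
of a locally free arrangement}, J. Algebra 241 (2001), 699--719.

\bibitem{NM} L.~Narv\'aez Macarro, {\em A duality approach to the symmetry of
Bernstein--Sato polynomials of free divisors}, Adv. Math. 281 (2015), 1242--1273.

\bibitem{OT} P.~Orlik, H.~Terao, {\em Arrangements of hyperplanes}, Springer, 1992.

\bibitem{Ph} N.~A.~Pham, {\em Chern classes of logarithmic derivations for some
non-free arrangements}, arXiv:1409.4782.

\bibitem{Po} D.~Pol, {\em On a generalization of Solomon--Terao formula for subspace
arrangements}, arXiv:1803.08672.

\bibitem{Re} H.-J.~Reiffen, {\em Das Lemma von Poincar\'e f\"ur holomorphe
Differentialformen auf komplexen R\"aumen}, Math. Z. 101 (1967), 269--284.

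\bibitem{Sab} C.~Sabbah, {\em Quelques remarques sur la g\'eom\'etrie des espaces
conormaux}, Ast\'erisque 130 (1985), 161--192.

\bibitem{KSa} K.~Saito, {\em Theory of logarithmic differential forms and logarithmic
vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{MSa} M.~Saito, {\em Induced $\cD$-modules and differential complexes}, Bull.
Soc. Math. France 117 (1989), 361--387.

\bibitem{ST} L.~Solomon, H.~Terao, {\em A formula for the characteristic polynomial
of an arrangement}, Adv. Math. 64 (1987), 305--325.

\end{thebibliography}

\end{document}
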